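\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title{Permutation Stability over Finite Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question whether stability in permutations is preserved by amalgamation over a finite subgroup. We translate it into a multi-dimensional subset-sum problem for orbit types, following Wuu's treatment of \textsc{Homomorphism Extension}. From this we infer that \emph{flexible} stability of residually finite groups is preserved by all amalgams and HNN extensions over finite subgroups, and that stability is preserved when the vertex groups are amenable.

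Our main result is that stability is not preserved in general. We construct a finitely presented, residually finite, stable group whose amalgam with a finite group over $(\ZZ/2)^2$ is not stable. This amalgam is flexibly stable.
\end{abstract}

\section{Introduction}

A group is stable in permutations if every approximate action of it on a finite set is near an exact one. Free products of stable groups are stable. We determine what happens when the factors share a finite subgroup.

\subsection{Connection to homomorphism extension}

Wuu~\cite{Wuu} asks when an action of a subgroup extends to the whole group. Her key idea is to record an action as the multiset of its orbit types. Restriction is additive on these multisets, so extension becomes a multi-dimensional subset-sum problem with repetition. A solution is turned into an extension by gluing orbits of equal type.

An action of $H_1*_CH_2$ is a pair of extensions of one action of $C$, so the same translation applies to amalgams. Lazarovich and Levit~\cite{LL} used such a translation to prove that amalgams, and more generally finite graphs, of \emph{finite} groups are stable. Arzhantseva and P\u{a}unescu~\cite{AP} allowed infinite factors under extra hypotheses. For flexible stability they treat amalgams of the form $G_1*_C(G_2\rtimes C)$ \cite[Theorem 7.1]{AP}. Gerasimova and Shchepin~\cite{GS} obtained further cases. To our knowledge the general question has remained open for both notions of stability.

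\subsection{Definition and results}

Let $\Gamma$ be a quotient of the free group $F$ on a finite set $S$. For finite $F$-sets $X,Y$, let $\dist(X,Y)$ count the points that lie in only one of the two sets, or on which some generator acts differently in the two. A sequence $(X_k)$ of finite $F$-sets with $|X_k|\to\infty$ is an \defn{asymptotic action} of $\Gamma$ if each element of $\ker(F\to\Gamma)$ moves $o(|X_k|)$ points of $X_k$.

\begin{definition}
$\Gamma$ is \defn{flexibly stable} if for every asymptotic action $(X_k)$ there are $\Gamma$-sets $Y_k$ with $\dist(X_k,Y_k)=o(|X_k|)$. It is \defn{stable} if one can always take $Y_k=X_k$ as sets.
\end{definition}

These notions, from \cite{GR,BL}, do not depend on $S$. For stability it suffices to achieve $|Y_k|\le|X_k|$, since we may add fixed points and rename $o(|X_k|)$ points.

\begin{theorem}[Main]\label{thm:main}
There are a finitely presented, residually finite, stable group $G$, a finite group $B$ and a common subgroup $C\cong(\ZZ/2)^2$ such that $G*_CB$ is not stable. There is also a non-stable HNN extension of the stable group $G*B$ over $C$.
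\end{theorem}

The answer is the opposite if a few points may be added.

\begin{theorem}[Flexible]\label{thm:flex}
Let $\Gamma$ be the fundamental group of a finite graph of groups with finite edge groups. If the vertex groups are finitely generated, residually finite and flexibly stable, then $\Gamma$ is flexibly stable.
\end{theorem}

\begin{corollary}
The finitely presented, residually finite group $G*_CB$ is flexibly stable but not stable.
\end{corollary}

The next result extends the theorem of~\cite{LL}, and shows that $G$ cannot be amenable.

\begin{theorem}[Amenable vertex groups]\label{thm:amen}
If the vertex groups in Theorem~\ref{thm:flex} are amenable and stable, then $\Gamma$ is stable.
\end{theorem}

\begin{open}
Can residual finiteness be omitted from Theorem~\ref{thm:flex}?
\end{open}

\subsection{Methods}

A mismatch of orbit types can always be cancelled by adding a proportional number of points (Section~\ref{sec:sum}). This gives Theorem~\ref{thm:flex}. The counterexample is designed so that these points cannot be recovered.

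We start with a Kazhdan group $\Lambda$ defined by relations $a=b$ between involutions. We weaken each relation to a chain $a,s,t,b$ of involutions in which neighbors commute, and we add a central involution $\zeta$. The resulting group $A$ is stable, for two reasons.

\begin{itemize}
\item An approximate action can be cut along a sparse graph and completed with new points (Section~\ref{sec:complete}). This scheme goes back to Lazarovich, Levit and Minsky~\cite{LLM} and Scott~\cite{Scott}.
\item An action can be made smaller (Section~\ref{sec:shrink}). We remove points according to a solution of a subset-sum problem, reglue by type, and restore the relations by solving a triangular system. Eliminating relations along a dual forest is an idea of Conley, Gaboriau, Marks and Tucker-Drob~\cite{CGMT}.
\end{itemize}

On the other hand, property (T) shows that removing a point from a $\Lambda$-set forces violations of the relations $a=b$ (Section~\ref{sec:rigid}). This is a quantitative form of an argument of Becker and Lubotzky~\cite{BL}, proved by an averaging method like that of Kun and Thom~\cite{KT}. Amalgamating copies of $\SL_2(q)$ then imposes a linear inequality on orbit types, under which the violations cost more points than they save.

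\section{Preliminaries}

Actions are on the left, and all sets acted on are finite.

\subsection{Multisets of orbit types}

For a finite group $C$ and a $C$-set $X$, let $\sK(X)$ be the multiset containing, for each orbit, the conjugacy class of its point stabilizers. We view $\sK(X)$ as an integer vector with one coordinate for each conjugacy class of subgroups. It is additive on disjoint unions, and $X\cong Y$ if and only if $\sK(X)=\sK(Y)$ \cite[Section 4.1]{Wuu}. We write $\|\cdot\|$ for the $\ell^1$-norm of such vectors.

\subsection{Stability}

Both forms of stability pass to free products: correct each factor and pad with fixed points. They also pass to free factors: let the other factor act trivially. We use the following results as well.

\begin{fact}\label{fact:known}\leavevmode
\begin{enumerate}
\item[(a)] Finitely generated virtually free groups are stable \cite{LL}.
\item[(b)] A sofic stable group is residually finite \cite{GR}. An amalgam of sofic groups over an amenable subgroup is sofic \cite{ES}.
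\item[(c)] An amalgam of residually finite groups over a finite subgroup is residually finite \cite{Baum}.
\item[(d)] Let $H$ be finitely generated and amenable. For each $\epsilon>0$ there is $M$ such that every $H$-set $X$ splits into parts of size at most $M$, with at most $\epsilon|X|$ edges of the Schreier graph between different parts (hyperfiniteness; see \cite[Section 6]{BLT}).
\end{enumerate}
\end{fact}

\subsection{Property (T)}

Let a finite group be generated by subgroups $U,U'$. Let $\varepsilon(U,U')$ be the largest value of $|\gen{\xi,\xi'}|$, for unit vectors $\xi,\xi'$ fixed by $U,U'$ respectively in a nontrivial irreducible unitary representation.

\begin{fact}\label{fact:T}\leavevmode
\begin{enumerate}
\item[(a)] Let $\Lambda=\gen{U_1,U_2,U_3}$, where each pair of the $U_i$ generates a finite group and has $\varepsilon(U_i,U_j)\le\varepsilon$. If $3\varepsilon^2+2\varepsilon^3<1$, then $\Lambda$ has property (T) \cite[Theorem 5.9]{EJ}.
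\item[(b)] Let $\Lambda$ have property (T), let $S$ be a finite symmetric generating multiset, and put $\Delta=1-|S|^{-1}\sum_{g\in S}g$. Then for some $\lambda>0$, the element $\Delta^2-\lambda\Delta$ is a finite sum $\sum\xi_i^*\xi_i$ in $\mathbb R[\Lambda]$ \cite{Oza}.
\end{enumerate}
\end{fact}

\section{Reduction to subset sum with repetition}\label{sec:sum}

In this section we prove Theorems~\ref{thm:flex} and~\ref{thm:amen}. Let $H$ be the free product of the vertex groups $H_v$. Each edge group $C_e$ has two embeddings $\alpha_e,\beta_e$ into vertex groups. Put
\[
\widetilde\Gamma=\gen{H,\ \theta_e \mid \theta_e\,\alpha_e(c)\,\theta_e^{-1}=\beta_e(c)\text{ for all $e$ and } c\in C_e}.
\]
This is the free product of $\Gamma$ with a free group, so it suffices to treat $\widetilde\Gamma$.

\subsection{Cancelling a mismatch}

The \defn{mismatch} of an $H$-set $Y$ is the integer vector
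\[
\partial Y=\big(\sK(\alpha_e^*Y)-\sK(\beta_e^*Y)\big)_e .
\]
The action extends to $\widetilde\Gamma$ exactly when $\partial Y=0$. There may be infinitely many transitive $H$-sets, but their mismatches lie in one lattice of finite rank.

\begin{lemma}[Subset sum]\label{lem:sum}
There is a constant $\kappa$ such that for every $H$-set $Y$ there is an $H$-set $Z$ with $\partial Z=-\partial Y$ and $|Z|\le\kappa\|\partial Y\|$.
\end{lemma}

\begin{proof}
The mismatches form a monoid $\mathcal M$. We claim that it is a group. Given $Y$, residual finiteness provides a finite quotient $Q$ of $H$ through which the action factors and into which all the groups $\alpha_e(C_e),\beta_e(C_e)$ inject. Embed $Q$ in $R=\Sym(Q)$ by the regular action. Both images of $C_e$ act freely on $Q$, so $\alpha_e$ and $\beta_e$ become conjugate in $R$. Hence the induced $R$-set $Y'=R\times_QY$ has $\partial Y'=0$. It contains $Y$ as an $H$-invariant subset, and $\partial(Y'\setminus Y)=-\partial Y$.

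Choose a basis of the lattice $\mathcal M$, and fix $H$-sets realizing the basis vectors and their negatives. The coordinates of $-\partial Y$ in this basis are $O(\|\partial Y\|)$. Let $Z$ be the corresponding disjoint union.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $(X_k)$ be an asymptotic action of $\widetilde\Gamma$ and put $n=|X_k|$. Let $Y_k$ be $H$-sets at distance $o(n)$ from $X_k$ with respect to the generators of $H$. Then $\|\partial Y_k\|=o(n)$. With $Z_k$ from Lemma~\ref{lem:sum}, the $H$-set $Y_k\sqcup Z_k$ extends to a $\widetilde\Gamma$-set at distance $o(n)$ from $X_k$.
\end{lemma}

\begin{proof}
Fix $e$. Let $Y^0$ be the union of those $\alpha_e(C_e)$-orbits of $Y_k$ which the given permutation $\theta_e$ maps into $Y_k$, intertwining $\alpha_e$ with $\beta_e$. Since $C_e$ is finite, $|Y_k\setminus Y^0|=o(n)$. We have $\sK(\alpha_e^*Y^0)=\sK(\beta_e^*(\theta_eY^0))$, which gives the first assertion.

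Now $\partial(Y_k\sqcup Z_k)=0$. So the complements of $Y^0$ and of $\theta_eY^0$ in $Y_k\sqcup Z_k$ have the same multiset of orbit types, under $\alpha_e$ and $\beta_e$ respectively. Keep $\theta_e$ on $Y^0$ and extend it by an isomorphism between these complements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
The group $H$ is flexibly stable, so Lemma~\ref{lem:glue} applies to every asymptotic action.
\end{proof}

\subsection{Amenable vertex groups}

\begin{proof}[Proof of Theorem~\ref{thm:amen}]
We first show that for each $\epsilon>0$, every $H_v$-set $X$ is within $\epsilon|X|$ of an action on $X$ with orbits of size bounded in terms of $\epsilon$. By stability there are $\delta>0$ and finitely many relators such that an approximate action violating them on at most a $\delta$-fraction of its points can be corrected on an $\epsilon/2$-fraction. Apply Fact~\ref{fact:known}(d) with $\epsilon'\ll\epsilon\delta$, and close up the generators arbitrarily within each part. The parts with more than a $\delta$-fraction of violations cover $O(\epsilon'/\delta)|X|$ points. Give them the trivial action, and correct the other parts separately.

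Let $(X_k)$ be an asymptotic action, with $n=|X_k|$. By a diagonal argument we may assume that each $H_v$ acts exactly, with orbits of size at most $M_k$. Here $M_k$ grows so slowly that the total size $T$ of the isomorphism types of such orbits is $o(n)$. Put $\sigma=\|\partial X_k\|+T=o(n)$, and choose $\rho=\rho_k\to0$ with $\sigma=o(\rho n)$.

For each $v$, and each isomorphism type that occurs $m$ times among the $H_v$-orbits, delete $\lfloor\rho m\rfloor$ of these orbits. This multiplies the size and the vectors $\sK$ by $1-\rho$, up to errors $O(T)$. Pad the resulting sets to a common size with fixed points, and identify them by renaming $O(\rho n)$ points. We get an $H$-set $Y_k$ at distance $o(n)$ from $X_k$, with $|Y_k|\le(1-\rho)n+T$ and $\|\partial Y_k\|=O(\sigma)$. The $\widetilde\Gamma$-set of Lemma~\ref{lem:glue} then has at most $n$ points for large $k$.
\end{proof}

\section{The groups $\Lambda$ and $A$}

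In $\SL_3(\FF_8[\tau])$, consider the groups of elementary matrices
\[
U_1=e_{12}(\FF_8),\qquad U_2=e_{23}(\FF_8),\qquad U_3=e_{31}(\tau\FF_8).
\]
Any two of them generate a Heisenberg group over $\FF_8$. Call these three finite groups $G_1,G_2,G_3$, and let $V=G_1*G_2*G_3$. The $21$ non-identity elements of $U_1\cup U_2\cup U_3$ are involutions. The $j$-th one has two copies $a_j,b_j\in V$, which lie in different free factors. Put
\[
\Lambda=\gen{V\mid a_j=b_j,\ \ j=1,\dots,21}.
\]

\begin{lemma}\label{lem:Lambda}
$\Lambda$ has property (T), and it has arbitrarily large finite transitive actions.
\end{lemma}

\begin{proof}
A nontrivial linear character of the Heisenberg group is nontrivial on one of the two generating subgroups. The other irreducible representations act on $\ell^2(\FF_8)$, where the two fixed lines are spanned by a constant function and a point mass. So $\varepsilon(U_i,U_j)=1/\sqrt8$, and Fact~\ref{fact:T}(a) applies.

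The matrix $e_{12}(1)e_{23}(1)e_{31}(\tau)$ has non-constant trace, hence infinite order. So the image of $\Lambda$ in the residually finite group $\SL_3(\FF_8[\tau])$ is infinite.
\end{proof}

\begin{construction}
Let $s_j,t_j$ ($1\le j\le21$) and $\zeta$ be new involutions, and put
\begin{align*}
A^*&=\big(V*\gen{s_1}*\gen{t_1}*\cdots*\gen{s_{21}}*\gen{t_{21}}\big)\times\gen\zeta,\\
A&=\gen{A^*\mid [a_j,s_j]=[s_j,t_j]=[t_j,b_j]=1,\ \ j=1,\dots,21}.
\end{align*}
A point of an $A^*$-set is \defn{defective} if one of these $63$ commutators moves it. The $63$ elements $a_js_j,\ s_jt_j,\ t_jb_j$ of $A$ are the \defn{markers}.
\end{construction}

The first direct factor of $A$ is obtained from $V$ by amalgamating, for each $j$, the right-angled Coxeter group of the path $a_j,s_j,t_j,b_j$ over the infinite dihedral group $\gen{a_j,b_j}$. Hence $A$ is sofic, and $\gen{m,\zeta}\cong(\ZZ/2)^2$ for every marker $m$. The quotient of $A$ by $\zeta$ and the markers is $\Lambda$.

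\begin{theorem}[Key technical result]\label{thm:A}
$A$ is stable.
\end{theorem}

We deduce this from two propositions, which are proved in the next two sections.

\begin{proposition}[Completion]\label{prop:complete}
Let $0<\delta<1/2$. An $A^*$-set with $n$ points, at most $\delta n$ of them defective, is at distance $O(\delta\log(1/\delta)\,n)$ from an $A$-set.
\end{proposition}

\begin{proposition}[Shrinking]\label{prop:shrink}
For every $\epsilon>0$ there is $\rho>0$ with the following property. For every $\delta>0$ and all large $n$, every $A$-set with $n$ points is within $\epsilon n$ of an $A^*$-set that has at most $(1-\rho)n$ points and at most $\delta n$ defective points.
\end{proposition}

It is essential that $\rho$ does not depend on $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(X_k)$ be an asymptotic action. The group $A^*$ is virtually free. So Fact~\ref{fact:known}(a) and Proposition~\ref{prop:complete} give $A$-sets $Y_k$ at distance $o(|X_k|)$.

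Fix $\epsilon$ and take $\rho\le\epsilon$ from Proposition~\ref{prop:shrink}. Choose $\delta$ so small that completing the shrunken set costs at most $\rho|Y_k|/2$. For large $k$ we obtain an $A$-set within $2\epsilon|Y_k|$ of $Y_k$, of size at most $(1-\rho/2)|Y_k|\le|X_k|$. Now let $\epsilon$ tend to $0$ slowly.
\end{proof}

\section{Completing an approximate action}\label{sec:complete}

In this section we prove Proposition~\ref{prop:complete}.

\subsection{Sparse subgraphs without leaves}

\begin{lemma}\label{lem:leaf}
Consider a multigraph with a special vertex $\infty$ and at most $n$ other vertices, each of degree $4$. Let $0<\delta<1/2$. Every set $Z_0$ of at most $\delta n$ edges lies in a set $Z$ of $O(\delta\log(1/\delta)\,n)$ edges in which no vertex other than $\infty$ has degree $1$.
\end{lemma}

\begin{proof}
Take $R=O(\log(1/\delta))$ with $3^{R-1}\ge\delta^{-2}$. For a directed edge $e$, consider the non-backtracking walks of length at most $R$ that begin with $e$. There are three cases.
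\begin{enumerate}
\item[(1)] Some walk reaches $\infty$. Let $Z_e$ be this walk.
\item[(2)] Two different walks of length $R$ have the same end. Delete their longest common final segment, and let $Z_e$ be the union of what remains.
\item[(3)] Otherwise the walks of length $R$ have $3^{R-1}$ different ends.
\end{enumerate}
Declare each vertex other than $\infty$ a \emph{hub} independently with probability $\delta$. For each $e$ in case (3) with no hub among its ends, make one of those ends a hub. The expected number of hubs is at most $\delta n+4n(1-\delta)^{\delta^{-2}}\le5\delta n$. Fix an outcome with at most this many. In case (3), let $Z_e$ be a walk that ends at a hub.

In all cases $Z_e$ contains $e$ and has at most $2R$ edges. Its only possible leaves are $\infty$, hubs, and the origin of $e$. Let $Z$ be the union of the sets $Z_e$, where $e$ runs over the edges leaving hubs and over both orientations of the edges in $Z_0$. Hubs have degree $4$ in $Z$. Each end of an edge in $Z_0$ is the terminus of one of its orientations, so it is not a leaf unless it is $\infty$.
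\end{proof}

\subsection{Cutting and completing}

Let $X$ be the given $A^*$-set. We may assume that $\delta$ is small. Fix $j$ and drop it from the notation.

The set of points at which two involutions commute is invariant under both. So we may replace $s$ by the identity wherever it fails to commute with $a$, and $t$ by the identity wherever it fails to commute with $b$. Now $[a,s]=[t,b]=1$, both $s$ and $t$ still commute with $\zeta$, and $[s,t]$ moves $O(\delta n)$ points.

\paragraph{The cut.}
Join $x$ to $sx$ by an $s$-edge when $sx\ne x$, and define $t$-edges likewise. Call a component of this graph \defn{bad} if $s$ and $t$ do not commute on it. Bad components contain $O(\delta n)$ points in total. Every other component is a \defn{square} (a $4$-cycle) or has at most two points.

A \defn{link} is an $\gen a$-orbit of $s$-edges or a $\gen b$-orbit of $t$-edges, so it has one or two members. Form a multigraph whose vertices are the squares and a vertex $\infty$, and whose edges are the links. A link joins the components that contain its two members. Here $\infty$ stands for every component that is not a square, and also for a missing second member. Each square has degree $4$.

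Apply Lemma~\ref{lem:leaf} to the set of links that meet bad components, and replace the resulting set $Z$ by $Z\cup\zeta Z$. Cut every edge that belongs to a link in $Z$. Then all edges of bad components are cut, and no square has exactly one edge cut.

\paragraph{New points.}
A \defn{fragment} is a component of the remaining graph that contains an endpoint of a cut edge. It is a path with at most three points. If both $s$ and $t$ moved its points, complete it to a square using new points. Otherwise it is a single point moved by only one of them. In that case give it one new neighbor for that generator, and let the other generator fix both points.

This defines commuting involutions $s',t'$ on $X\sqcup W$, where $|W|=O(|Z|)$. For $x\in X$, the point $s'x$ is new if the $s$-edge at $x$ was cut, and $s'x=sx$ otherwise. The same holds for $t'$.

Extend $a$ to $W$ by the rule
\[
a(s'x)=s'(ax)\qquad\text{if $x\in X$ and the $s$-edge at $x$ was cut,}
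\]
and by the identity on the other new points. The cut $s$-edges form an $a$-invariant set, so this is an involution commuting with $s'$. Extend $b$ in the same way using $t'$. The involution $\zeta$ permutes the fragments, so it extends uniquely to an involution commuting with $s'$ and $t'$. By the displayed rule it also commutes with $a$ and $b$.

\paragraph{Extending to $V$.}
Say $a\in G_k$ and $b\in G_l$, where $k\ne l$. Induce the $\gen{a,\zeta}$-set $W$ to a $(G_k\times\gen\zeta)$-set $W_1\supseteq W$. Induce the $\gen{b,\zeta}$-set $W$ to a $(G_l\times\gen\zeta)$-set $W_2\supseteq W$, with $W_1\cap W_2=W$. On $W'=W_1\cup W_2$, let each generator of $A^*$ act trivially wherever it is not yet defined. Then $|W'|=O(|W|)$, and the three relations with index $j$ hold on $X\sqcup W'$.

Do this for every $j$, with disjoint sets $W'$. The group $V$ preserves $X$ and each of these sets, and $s_j,t_j$ act trivially on the sets added for other indices. So the result is an $A$-set. It differs from $X$ at $O(\delta\log(1/\delta)\,n)$ points. \qed

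\section{Shrinking an action}\label{sec:shrink}

In this section we prove Proposition~\ref{prop:shrink}. Let $X$ be an $A$-set with $n$ points. Put $\eta=\epsilon/126$, assuming $\epsilon<1$, and fix an integer $M\ge504/\delta$.

Let $\mathcal K$ be the list of finite groups $G_k\times\gen\zeta$, $\gen{s_j,\zeta}$ and $\gen{t_j,\zeta}$. To give an action of $A^*$ is to give actions of these groups that agree on $\zeta$. We also use the elementary abelian groups
\[
E_{j1}=\gen{a_j,s_j,\zeta},\qquad E_{j2}=\gen{s_j,t_j,\zeta},\qquad E_{j3}=\gen{t_j,b_j,\zeta}.
\]

\subsection{Tiles and types}

For each $j$ we define a multigraph $\mathcal W_j$. Its vertices are the orbits of $E_{j1}$, $E_{j2}$ and $E_{j3}$, taken as three disjoint families. Each orbit of $\gen{s_j,\zeta}$ is an edge joining the $E_{j1}$-orbit and the $E_{j2}$-orbit that contain it. Each orbit of $\gen{t_j,\zeta}$ similarly joins an $E_{j2}$-orbit to an $E_{j3}$-orbit. All degrees are at most $4$.

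A component with fewer than $M$ vertices, together with a spanning tree, is a \defn{small tile}. Partition the vertices of every other component into rooted subtrees with between $M$ and $5M$ vertices, called \defn{large tiles}. To do so, repeatedly split off from a rooted spanning tree a minimal branch with at least $M$ vertices, and attach the remainder to an adjacent branch.

We regard a tile as a finite structure. It consists of its tree, the $E_{ji}$-set at each vertex, and the identification of points along each edge of the tree. Fix one \defn{model} for each isomorphism class of tiles, and an isomorphism from each tile to its model. For $x\in X$, let $\mu_{ji}(x)$ be the image of $x$, as a point of its $E_{ji}$-orbit, in the model of the tile containing that orbit. These labels have the following property.

\begin{itemize}
\item[(P)] If $u$ is one of the two generators of $E_{ji}$ other than $\zeta$, then $\mu_{ji}$ commutes with $u$ and $\zeta$, and it is injective on each orbit of $\gen{u,\zeta}$.
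\end{itemize}

Next, for $K\in\mathcal K$, decorate each point of each $K$-orbit by all of its labels $\mu_{ji}$. Fix a model for each isomorphism class of decorated orbits, and an isomorphism from each orbit to its model. Let $\nu_K(x)$ be the image of $x$. The \defn{type} of $x$ is the tuple $(\nu_K(x))_{K\in\mathcal K}$. The set of possible types is finite and depends only on $M$. The element $\zeta$ acts on it.

Let $n_\tau$ be the number of points of type $\tau$. Call a vector $(d_\tau)$ of non-negative integers \defn{balanced} if $d_{\zeta\tau}=d_\tau$ for all $\tau$, and if for each $K$ and each model orbit $Q$ of $K$ the sum
\[
\sum_{\tau:\ \tau_K=y}d_\tau
\]
is the same for all $y\in Q$. The vector $(n_\tau)$ is balanced. By Gordan's lemma, the balanced vectors are the non-negative integral combinations of finitely many vectors $h_1,\dots,h_r$, which depend only on $M$.

\subsection{Removing a balanced set}

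Activate each tile independently with probability $\eta$. A point is \defn{$(j,i)$-active} if its $E_{ji}$-orbit in $X$ belongs to an activated tile. A point $x$ is \defn{eligible} if, for every $K\in\mathcal K$, every point of $Kx$ is $(j,i)$-active for all $j$ and $i$.

Eligibility of $x$ depends on at most $c=63\sum_{K\in\mathcal K}|K|$ tiles, and $c$ does not depend on $M$. Each tile affects the eligibility of $O(M)$ points. By Markov's and Chebyshev's inequalities, for large $n$ there is an outcome in which
\begin{itemize}
\item at most $126\eta n=\epsilon n$ points are active for some $(j,i)$, and
\item for each $\tau$, at least $\eta^cn_\tau-n^{2/3}$ points of type $\tau$ are eligible.
\end{itemize}
Fix such an outcome. All changes below are made at active points, so the distance will be at most $\epsilon n$.

Write $(n_\tau)=\sum m_lh_l$, and put
\[
(d_\tau)=\sum_l\max\big(0,\ \lfloor\eta^cm_l\rfloor-\lceil n^{2/3}\rceil\big)\,h_l .
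\]
This vector is balanced, and each $d_\tau$ is at most the number of eligible points of type $\tau$. For large $n$ we have $\sum d_\tau\ge\rho n$, where $\rho=\eta^c/2$.

Eligibility is $\zeta$-invariant, and $\zeta$ fixes every point whose type it fixes. So there is a $\zeta$-invariant set $D$ of eligible points with exactly $d_\tau$ points of type $\tau$. Remove $D$.

For $K\in\mathcal K$, let $R_K$ consist of the remaining points of those $K$-orbits that met $D$. By balance, all points of a given model orbit occur equally often as values of $\nu_K$ on $R_K$. Thus, as a $\gen\zeta$-set labeled by $\nu_K$, the set $R_K$ is a disjoint union of copies of model orbits. Use such a decomposition to define the action of $K$ on $R_K$.

This makes $X\setminus D$ an $A^*$-set. Every point keeps its labels and its activity. Property (P) still holds, because each new $K$-orbit is a copy of a decorated model. The points of $R_K$ are active for all $(j,i)$. Therefore the generators of $E_{ji}$ preserve the set of $(j,i)$-active points, and act as before on its complement, where they still commute.

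\subsection{The triangular system}

It remains to restore the relations at active points. We change only $s_j$ and $t_j$, so we can treat each $j$ separately.

\paragraph{Small tiles.}
The three vertices of $\mathcal W_j$ that contain a given point lie in one component. Hence the remaining points of activated small tiles form a set invariant under $a_j,s_j,t_j,b_j$ and $\zeta$. Put $s_j=t_j=1$ on this set. All three relations then hold there.

\paragraph{Large tiles.}
Let $O$ be a vertex of a large model tile, and suppose it is an $E_{ji}$-set. Let $F(O)$ be the set of remaining $(j,i)$-active points $x$ with $\mu_{ji}(x)\in O$. It is invariant under the generators of $E_{ji}$.

Suppose $O$ is not the root. The edge to its parent $O'$ is an orbit $e\subseteq O$ of $\gen{u,\zeta}$, where $u\in\{s_j,t_j\}$. Write $E_{ji}=\gen{u,v,\zeta}$, with $v$ the other listed generator. Let $F(e)$ be the part of $F(O)$ with labels in $e$. Since $e$ is an edge of the tile, $F(e)$ is also the part of $F(O')$ with labels in $e$. On this set the two labels determine each other equivariantly.

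We redefine $u$ on $F(e)$ so that $u$ and $v$ commute on $F(O)$.
\begin{enumerate}
\item[(1)] Suppose $O\ne e$. Then $O=e\sqcup ve$, and $v$ exchanges $F(e)$ with the rest of $F(O)$. Replace $u$ by $vuv$ on $F(e)$.
\item[(2)] Suppose $O=e$ and $v$ acts on $O$ as a power $\zeta^k$. By (P), $v=\zeta^k$ on $F(O)$. No change is needed.
\item[(3)] Otherwise $O=e$ and $v$ acts on $O$ as some $u\zeta^k$, because a transitive abelian group is its own centralizer. Replace $u$ by $v\zeta^k$ on $F(e)=F(O)$.
\end{enumerate}
In each case $u$ remains an involution commuting with $\zeta$, and (P) persists on the points of large tiles. The step affects the relations only on $F(O)$ and $F(O')$. So we can process the vertices of each model from the leaves to the root, and a relation once restored is never disturbed.

At the end, every defective point has a label in the root of a large tile. Each $\mathcal W_j$ has at most $3n/M$ large tiles, and a root has at most $8$ points. So at most $21\cdot24\,n/M\le\delta n$ points are defective. \qed

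\section{Failure of stability}\label{sec:rigid}

\subsection{Removing points forces violations}

\begin{proposition}[Rigidity]\label{prop:rigid}
There are constants $\epsilon_0,K_0>0$ with the following property. Let $X$ be a transitive $\Lambda$-set with $n$ points, and let $Y$ be a $V$-set with $\dist(X,Y)\le\epsilon_0n$. Let $N$ be the number of $y\in Y$ such that $a_jy\ne b_jy$ for some $j$. Then $|Y|\ge n-K_0N$.
\end{proposition}

\begin{proof}
Let $S$ consist of the non-identity elements of $G_1,G_2,G_3$, and define $\Delta\in\mathbb R[V]$ as in Fact~\ref{fact:T}(b). By that fact and Lemma~\ref{lem:Lambda}, there is $0<\lambda\le1$ such that, in $\mathbb R[V]$,
\begin{equation}\label{eq:sos}
\Delta^2-\lambda\Delta=\sum_i\xi_i^*\xi_i+\sum_lc_l\,g_l(r_l-1)g_l'.
\end{equation}
Here the sums are finite, $c_l\in\mathbb R$, $g_l,g_l'\in V$, and each $r_l$ is one of the elements $a_jb_j$.

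Let $V$ act on real $Y\times X$ matrices by $(gT)(gy,gx)=T(y,x)$. This action preserves the Euclidean inner product. Let $\mathcal D$ be the set of non-negative matrices whose row and column sums are at most $1$. It is compact, convex and $V$-invariant. Each $r_l$ acts trivially on $X$ and moves at most $N$ points of $Y$. Hence $|\gen{(r_l-1)T,T'}|\le N$ for all $T,T'\in\mathcal D$. Put
\[
\mathcal E(T)=\gen{\Delta T,T}=\frac1{2|S|}\sum_{g\in S}\|gT-T\|_2^2 .
\]
By \eqref{eq:sos}, there is a constant $C_0>0$ with $\|\Delta T\|_2^2\ge\lambda\mathcal E(T)-C_0N$ for all $T\in\mathcal D$.

Let $T^+=(1-\Delta/2)T$, which lies in $\mathcal D$ when $T$ does. Since $0\le\Delta\le2$,
\[
\mathcal E(T^+)\le\mathcal E(T)-\tfrac12\|\Delta T\|_2^2
\qquad\text{and}\qquad
\|T^+-T\|_2^2\le\tfrac12\mathcal E(T).
\]
In particular $\mathcal E(T^+)\le(1-\lambda/4)\mathcal E(T)$ as long as $\mathcal E(T)>2C_0N/\lambda$.

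Start from the matrix $T_0$ of the identity map of $X\cap Y$, for which $\mathcal E(T_0)=O(\epsilon_0n)$. Iterate until $\mathcal E\le 2C_0N/\lambda$, passing to the limit if this never happens. The step lengths are bounded by a geometric series. We obtain $T\in\mathcal D$ with
\[
\mathcal E(T)\le2C_0N/\lambda,\qquad\|T-T_0\|_2^2=O(\epsilon_0n).
\]

Let $f(x)$ be the Euclidean norm of column $x$ of $T$. The triangle inequality gives $\gen{\Delta f,f}\le\mathcal E(T)$ and $\|f-1\|_2^2=O(\epsilon_0n)$. For small $\epsilon_0$, the mean $\bar f$ is therefore at least $0.9$. On the transitive $\Lambda$-set $X$ we have $\Delta^2\ge\lambda\Delta$, so $\|f-\bar f\|_2^2\le2C_0N/\lambda^2$. Thus $f(x)>0.8$ for all but $K_0N$ points $x$, where $K_0=200C_0/\lambda^2$.

Each such column has sum at most $1$, so it has an entry of size at least $f(x)^2>1/2$. No row contains two such entries. Hence $|Y|\ge n-K_0N$.
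\end{proof}

\subsection{A linear inequality for orbit types}

\begin{lemma}\label{lem:SL}
Let $q\ge4$ be a power of $2$, and let $m,\zeta\in\SL_2(q)$, with $\zeta$ an involution. In every $\SL_2(q)$-set, the number of points fixed by $\zeta$ and moved by $m$ is at most $2/(q-2)$ times the number of points moved by $\zeta$.
\end{lemma}

\begin{proof}
It suffices to consider one orbit, of size $d>1$. The nontrivial irreducible characters of $\SL_2(q)$ have degree at least $q-1$, and their values at an involution lie in $\{0,\pm1\}$. So $d\ge q$, and $\zeta$ fixes at most $1+(d-1)/(q-1)\le2d/q$ points.
\end{proof}

\subsection{The amalgam}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a power $q$ of $2$ with $q\ge4$ and $q-2\ge126K_0$. The group $B=\SL_2(q)$ contains $(\ZZ/2)^2$. List the markers as $m_1,\dots,m_{63}$, and define
\[
\Gamma_0=A,\qquad\Gamma_i=\Gamma_{i-1}*_{\gen{m_i,\zeta}}B_i ,
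\]
where each $B_i$ is a copy of $B$. By Theorem~\ref{thm:A} and Fact~\ref{fact:known}(b,c), all these groups are residually finite. They are finitely presented, and $\Gamma_0$ is stable.

We claim that $\Gamma_{63}$ is not stable. It maps onto $\Lambda$ by sending $s_j$ and $t_j$ to $a_j$, and killing $\zeta$ and all the $B_i$. Take transitive $\Lambda$-sets $X_k$ of sizes $n_k\to\infty$, and view them as $\Gamma_{63}$-sets. Delete one point from $X_k$, and let each generator skip it. This gives an asymptotic action. If $\Gamma_{63}$ were stable, there would be $\Gamma_{63}$-sets $Y_k$ with
\[
|Y_k|=n_k-1,\qquad\dist(X_k,Y_k)=o(n_k).
\]

Let $w$ be the number of points of $Y_k$ moved by $\zeta$, and let $Y$ be the set of points fixed by $\zeta$. Since $\zeta$ is trivial on $X_k$, we have $w=o(n_k)$. Since $\zeta$ commutes with $V$, the set $Y$ is a $V$-set, and it is at distance $o(n_k)$ from $X_k$.

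If $a_jy\ne b_jy$, then one of the markers $a_js_j,\ s_jt_j,\ t_jb_j$ moves $y$. Apply Lemma~\ref{lem:SL} to each $B_i$. It shows that the number $N$ of Proposition~\ref{prop:rigid} is at most $126w/(q-2)\le w/K_0$. So for large $k$,
\[
|Y_k|=|Y|+w\ \ge\ n_k-K_0N+w\ \ge\ n_k ,
\]
a contradiction. This proves the claim.

Let $i$ be the least index such that $\Gamma_i$ is not stable. Then $G=\Gamma_{i-1}$ and $C=\gen{m_i,\zeta}$ are as required. Finally, the HNN extension of $G*B$ that conjugates one copy of $C$ to the other is isomorphic to $(G*_CB)*\ZZ$. It is not stable, because it has a non-stable free factor.
\end{proof}

\begin{thebibliography}{CGMT21}
\small
\bibitem[AP23]{AP} G. Arzhantseva and L. P\u{a}unescu. Constraint stability in permutations and action traces. arXiv:2304.07656.
\bibitem[Bau63]{Baum} G. Baumslag. On the residual finiteness of generalised free products of nilpotent groups. \emph{Trans. Amer. Math. Soc.} 106, 1963.
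\bibitem[BL20]{BL} O. Becker and A. Lubotzky. Group stability and Property (T). \emph{J. Funct. Anal.} 278, 2020.
\bibitem[BLT19]{BLT} O. Becker, A. Lubotzky and A. Thom. Stability and invariant random subgroups. \emph{Duke Math. J.} 168, 2019.
\bibitem[CGMT21]{CGMT} C. Conley, D. Gaboriau, A. Marks and R. Tucker-Drob. One-ended spanning subforests and treeability of groups. Preprint, 2021.
\bibitem[EJ10]{EJ} M. Ershov and A. Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.} 179, 2010.
\bibitem[ES11]{ES} G. Elek and E. Szab\'o. Sofic representations of amenable groups. \emph{Proc. Amer. Math. Soc.} 139, 2011.
\bibitem[GR09]{GR} L. Glebsky and L. M. Rivera. Almost solutions of equations in permutations. \emph{Taiwanese J. Math.} 13, 2009.
\bibitem[GS]{GS} M. Gerasimova and K. Shchepin. Stability of amalgamated free products and HNN extensions. Preprint.
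\bibitem[KT19]{KT} G. Kun and A. Thom. Inapproximability of actions and Kazhdan's property (T). Preprint, 2019.
\bibitem[LL21]{LL} N. Lazarovich and A. Levit. Virtually free groups are stable in permutations. arXiv:2103.05583.
\bibitem[LLM19]{LLM} N. Lazarovich, A. Levit and Y. Minsky. Surface groups are flexibly stable. arXiv:1901.07182.
\bibitem[Oza16]{Oza} N. Ozawa. Noncommutative real algebraic geometry of Kazhdan's property (T). \emph{J. Inst. Math. Jussieu} 15, 2016.
\bibitem[Sco78]{Scott} P. Scott. Subgroups of surface groups are almost geometric. \emph{J. London Math. Soc.} 17, 1978.
\bibitem[Wuu18]{Wuu} A. Wuu. Homomorphism Extension. arXiv preprint, 2018.
\end{thebibliography}
\end{document}
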